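# Choice in cartesian bicategories without enough maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Seeber and Sobociński proved that a cartesian bicategory *with enough maps* satisfies the axiom of choice if and only if it is the posetal bicategory of spans of its maps. We remove the hypothesis. An arbitrary small cartesian bicategory has choice if and only if its relations are exactly the nonempty spans, up to mutual factorisation, in a suitable full extension of its category of maps. For finitely generated props, and in the presence of well-behaved least relations, the word "nonempty" can be dropped. Alternatively, the extension can be given finite products, at the cost of new relations. Three counterexamples show that these qualifications cannot be removed. The construction also strengthens a consequence of Barr's embedding theorem.

## 1. Introduction

*Cartesian bicategory* is meant as in [BSS]; these are the cartesian bicategories of relations of [CW]. We work in ZFC with small categories, changing universe when necessary. Relations are composed diagrammatically, as $R;S$, and arrows of ordinary categories in the usual order.

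A cartesian bicategory $\mathcal B$ *has choice* if every total relation contains a map. It *has enough maps* if every $R:X\to I$ equals $f^{op};!$ for some map $f$. For a category $\mathcal C$ with weak pullbacks, $\mathsf{Span}^\sim\mathcal C$ has the objects of $\mathcal C$. Its morphisms are spans, ordered by factorisation and identified when each factors through the other. They compose by weak pullback.

### Known results

The main theorem of [BSS] is the following.

> If $\mathcal B$ has enough maps, then $\mathcal B$ has choice if and only if $\mathcal B\cong\mathsf{Span}^\sim\mathrm{Map}(\mathcal B)$.

Maietti, Pasquali and Rosolini [MPR] proved the corresponding theorem for doctrines, where the hypothesis takes the form of full weak comprehensions. Other characterisations of spans and relations [CW, LWW, Sh, HN] also assume some form of tabulation. The results of [CV] and [DP] on projective covers start from a category or doctrine that already has enough projectives.

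Without enough maps, span representations are known for special classes. These include cartesian bicategories freely generated by a signature with no axioms [GCQ] and, in the language of regular completions, pure existential completions [MT].

The second reconstruction theorem of [BSS] concerns *tame* cartesian bicategories. These have enough maps, and a commutative square of maps $f;h=g;k$ is a weak pullback exactly when $f^{op};g=h;k^{op}$. This gives no further cases. For a surjective map $\pi$, the square with $f=g=\pi$ and $h=k=\mathrm{id}$ satisfies the equation, so $\pi$ splits. Given enough maps, this implies choice [BSS, §4].

### New results

Every $\mathsf{Span}^\sim\mathcal C$ has enough maps. So in general the apexes of the spans must be allowed to lie outside $\mathcal B$.

**Definition.** A *span representation* of $\mathcal B$ consists of

- a category $\mathcal C$ with weak finite limits;
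- a full and faithful functor $J:\mathrm{Map}(\mathcal B)\to\mathcal C$ preserving finite products;
- a faithful functor $F:\mathcal B\to\mathsf{Span}^\sim\mathcal C$ that preserves binary meets, agrees with $J$ on objects, and sends each map $f$ to the graph $(\mathrm{id},Jf)$.

It is *full* if $F$ is full, and *cartesian* if $\mathcal C$ has finite products.

Such an $F$ preserves and reflects the order. In the cartesian case it is a morphism of cartesian bicategories, because $R\otimes S=(\pi_1;R;\pi_1^{op})\wedge(\pi_2;S;\pi_2^{op})$.

**Theorem A.** *For every small cartesian bicategory $\mathcal B$ the following are equivalent.*

1. *$\mathcal B$ has choice.*
2. *$\mathcal B$ has a span representation.*
3. *$\mathcal B$ has a cartesian span representation.*
4. *$\mathcal B$ has a span representation in which $\mathcal C$ has a strict initial object and $F$ gives isomorphisms*
$$\mathcal B(X,Y)\;\cong\;\{\text{classes of spans } JX\leftarrow W\to JY \text{ with } W\text{ not initial}\}.$$

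*Suppose moreover that one of the following holds.*

- **(L1)** *Each $\mathcal B(X,I)$ has a least element $\bot_X$, and $\bot_{X\otimes Y}=\bot_X\otimes\bot_Y$.*
- **(L2)** *$\mathcal B$ is a prop, with objects $V^{\otimes n}$, and $\mathcal B(V,I)$ has a least element.*

*Then (1)–(4) are also equivalent to:*

5. *$\mathcal B$ has a full span representation.*

*Condition (L2) holds for every prop that is finitely generated as a cartesian bicategory, whatever axioms are imposed.*

Condition (L1) holds, for example, for the syntactic bicategory of any theory with falsum. The last sentence of the theorem covers all relational theories [BPS] on a finite one-sorted signature. The theorem of [BSS] is a short consequence of Theorem A (see §2).

Barr's theorem [Ba1, Ba2] embeds every small regular category fully in a presheaf category, which has enough projectives. That embedding usually creates new subobjects. Our construction does not.

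**Theorem B.** *Let $\mathcal E$ be a small regular category with an initial object $0$ such that $0\to1$ is monic, for instance a strict initial object or a zero object. Then there is a full and faithful regular functor from $\mathcal E$ to a small regular category with enough projectives, which preserves projectives and is bijective on the subobjects of each object.*

**Theorem C.** *There are cartesian bicategories with choice of each of the following kinds.*

1. *A finitely presented prop with no cartesian span representation that is full or satisfies condition (4) of Theorem A.*
2. *A countably presented prop with no full span representation.*
3. *A finitely presented two-sorted cartesian bicategory with no full span representation.*

Thus (3) cannot be combined with (4) or (5), and the exclusion of initial apexes in (4) is necessary. Neither "finitely generated" nor "prop" can be dropped from the result on full representations. We do not characterise exactly which $\mathcal B$ satisfy (5).

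The main construction (§4) combines two classical devices: the tower of covers from the proofs of Barr's theorem, and Robinson's unification [Ro]. Section 3 is an instance of Artin gluing.

## 2. Preliminaries

A *cover* in a regular category is a regular epimorphism. An object is *projective* if every cover onto it splits, or equivalently if maps out of it lift along covers. A *projective cover* of a regular category is a full subcategory of projectives such that every object is covered by one of them.

We use two standard facts.

**Fact 1** ([CW], [FS, §§2.15–2.16]). Every small cartesian bicategory $\mathcal B$ is a full sub-cartesian-bicategory of $\mathsf{Rel}(\mathcal E)$, for a small regular category $\mathcal E$ in which every object is a subobject of an object of $\mathcal B$. One obtains $\mathcal E$ by splitting the coreflexive relations and taking maps.

**Fact 2** ([Ba1], [FS, §1.55]). Every small regular category $\mathcal E$ has a set of regular functors $U_\lambda:\mathcal E\to\mathsf{Set}$, $\lambda\in\Lambda$, that jointly reflect inclusion of subobjects.

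The next lemma is essentially in [CV]; see also [DP].

**Lemma 2.1.** *Let $\mathcal C$ be a projective cover of a regular category $\mathcal E$. Then $\mathcal C$ has weak finite limits, and taking images identifies $\mathsf{Span}^\sim\mathcal C$ with the full subcategory of $\mathsf{Rel}(\mathcal E)$ on the objects of $\mathcal C$.*

*Consequently, a faithful morphism of cartesian bicategories $\Phi:\mathcal B\to\mathsf{Rel}(\mathcal E)$ gives a span representation in $\mathcal C$, provided that each $\Phi X$ lies in $\mathcal C$ and each arrow $\Phi X\to\Phi Y$ of $\mathcal E$ comes from a map of $\mathcal B$.*

*Proof.* Covering a finite limit of $\mathcal E$ by an object of $\mathcal C$ gives a weak limit in $\mathcal C$. Covering a relation exhibits it as the image of a span in $\mathcal C$. By projectivity, one such span factors through another exactly when its image is contained in the image of the other. Finally, the composite of two images is the image of the pullback span, hence also of any cover of that span. ∎

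**Proof of (2)⇒(1) in Theorem A.** Let $R:X\to Y$ be total, and let $FR$ be the class of $JX\xleftarrow{f}W\xrightarrow{g}JY$. Applying $F$ to $!_X\le R;!_Y$ shows that $f$ has a section $s$. Since $J$ is full, $gs=Jh$ for a map $h$. The arrow $s$ witnesses $Fh\le FR$, so $h\le R$. ∎

Each of (3), (4), (5) implies (2). It remains to derive them from (1).

**Recovering the theorem of [BSS].** Suppose $\mathcal B$ has enough maps and a span representation. Every relation has the form $f^{op};g$ with $f,g$ maps [BSS, §4], and $F$ sends it to the class of $(Jf,Jg)$. Given a cospan of maps $(h,k)$, write $h;k^{op}=f^{op};g$. Then $(Jf,Jg)$ is equivalent to a weak pullback of $(Jh,Jk)$, so it is itself one. As $J$ is full and faithful, $(f,g)$ is a weak pullback in $\mathrm{Map}(\mathcal B)$. Hence $F$ identifies $\mathcal B$ with $\mathsf{Span}^\sim\mathrm{Map}(\mathcal B)$.

## 3. The cartesian representation

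**Proof of (1)⇒(3).** Take $\mathcal E$ and the $U_\lambda$ from Facts 1 and 2. Every object $X$ of $\mathcal B$ is projective in $\mathcal E$. Indeed, let $e:T\to X$ be a cover and $m:T\rightarrowtail Y$ a monomorphism with $Y$ in $\mathcal B$. Then $\langle e,m\rangle$ is a total relation $X\to Y$, and a map contained in it yields a section of $e$.

Form a category $\mathcal D$ by adding to $\mathrm{Map}(\mathcal B)$ one object for each $\lambda\in\Lambda$. Put $\mathcal D(\lambda,X)=U_\lambda X$, with composition $fa=U_\lambda(f)(a)$. The only arrow into $\lambda$ is its identity. Define a functor $N$ from $\mathcal E$ to presheaves on $\mathcal D$ by
$$NT(X)=\mathcal E(X,T),\qquad NT(\lambda)=U_\lambda T,$$
where $a:\lambda\to X$ acts by $t\mapsto U_\lambda(t)(a)$.

The functors $U_\lambda$ are regular, and so are the functors $\mathcal E(X,-)$, by projectivity. Hence $N$ is regular. It reflects inclusion of subobjects because the $U_\lambda$ jointly do. So it induces a faithful morphism from $\mathcal B$ to relations of presheaves. For $X$ in $\mathcal B$, $NX$ is the representable presheaf $yX$. By the Yoneda lemma, every arrow $NX\to NY$ comes from a map of $\mathcal B$.

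Let $\kappa$ be an infinite cardinal bounding the number of arrows of $\mathcal D$. The presheaves with all values of size at most $\kappa$ form an essentially small regular category. The coproducts of at most $\kappa$ representables form a projective cover $\mathcal C$ of it.

This $\mathcal C$ is closed under finite products. Products distribute over coproducts, the terminal presheaf is $yI$, and $yX\times yY\cong y(X\otimes Y)$. For any presheaf $G$, the product $G\times y\lambda$ is a coproduct of $G(\lambda)$ copies of $y\lambda$. Lemma 2.1 now gives a cartesian span representation. ∎

## 4. Adjoining projectives without adjoining relations

### 4.1 Structures

Fix a set $\Lambda$. In this section a "set" is an object of $\mathsf{Set}^\Lambda$. Maps, subsets and statements about elements are read index by index. *Nonempty* means nonempty at some index.

A *structure* $\mathfrak M$ consists of a small family of sets, called *sorts*, and a small family of *basic relations*, which are subsets of finite products of sorts. A subset of a finite product of sorts is *definable* if it is defined by one formula, the same at all indices, built from basic relations, $=$, $\top$, $\wedge$ and $\exists$. A map is definable if its graph is.

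The definable sets and maps form a small regular category $\mathrm{Def}(\mathfrak M)$. Its finite limits and images are those of $\mathsf{Set}^\Lambda$. Its covers are the definable surjections, and its subobjects are the definable subsets.

A *base* for $\mathfrak M$ is a definable set $O$, together with a definable injection $o_X:O\to X$ for each sort $X$, such that every basic relation on $X_1\times\dots\times X_n$ contains $(o_{X_1}\omega,\dots,o_{X_n}\omega)$ for all $\omega\in O$. The simplest case is $O=\emptyset$.

By induction on formulas, every definable set $T$ contains these tuples too. This gives definable maps $o_T:O\to T$. Applying the same observation to graphs gives
$$f\,o_T=o_{T'}\quad\text{for every definable } f:T\to T'.\tag{4.1}$$

An extension $\mathfrak M'$ of $\mathfrak M$ by new sorts and basic relations is *tight* if

- every $\mathfrak M'$-definable subset of a finite product of sorts of $\mathfrak M$ is $\mathfrak M$-definable, and
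- every projective of $\mathrm{Def}(\mathfrak M)$ is projective in $\mathrm{Def}(\mathfrak M')$.

**Proposition 4.1.** *Every structure with a base has a tight extension $\mathfrak M^*$ such that $\mathrm{Def}(\mathfrak M^*)$ has enough projectives.*

This follows from a one-step version.

**Lemma 4.2.** *Let $\mathfrak M$ have a base and let $R$ be definable. There is a tight extension $\mathfrak M'$, to which the base extends, such that $R$ is covered by a projective of $\mathrm{Def}(\mathfrak M')$.*

*Proof of Proposition 4.1.* Tightness is transitive. The union of a chain of tight extensions is tight over each member, because every definable set, and so every cover, is already definable at some stage. Compatible bases pass to the union.

Well-order the objects of $\mathrm{Def}(\mathfrak M)$ and apply Lemma 4.2 to each in turn, taking unions at limit stages. In the resulting tight extension $\mathfrak M_1$, each of these objects is covered by a projective. Repeat with $\mathfrak M_1$ to get $\mathfrak M_2$, and so on, and put $\mathfrak M^*=\bigcup_n\mathfrak M_n$. ∎

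The rest of this section proves Lemma 4.2. Call the objects and arrows of $\mathrm{Def}(\mathfrak M)$ *old*.

If $R$ is projective there is nothing to prove. Otherwise, replace $R$ by the domain of a non-split cover of it. Such a cover is not injective, so the new $R$ is nonempty and lies in a product of at least one sort. Hence $o_R$ is injective. By (4.1), $o_Ro_O=o_R$, so $o_O=\mathrm{id}$. Any cover $T\to O$ therefore has the section $o_T$, and $O$ is projective.

### 4.2 A tower of covers

We define *coordinates* of level $n=1,2,\dots$ by recursion. A coordinate $k$ of level $n$ consists of the number $n$, a finite closed collection $D_k$ of coordinates of lower level, and an old cover $e_k:T_k\to S_{D_k}$.

Here a collection $D$ is *closed* if $k\in D$ implies $D_k\subseteq D$, and for closed $D$ we put
$$S_D=\Big\{(r,(t_k)_{k\in D})\in R\times\prod_{k\in D}T_k\;:\;e_k(t_k)=(r,(t_l)_{l\in D_k})\text{ for all }k\in D\Big\}.$$
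Thus $S_\emptyset=R$, and $S_D$ is old when $D$ is finite.

Let $L$ be the set $S_D$ for the collection of all coordinates. From now on $D$ and $D'$ denote finite closed collections; these are directed under union. Let $q_D:L\to S_D$ be the projection.

Let $Q$ be an old projective or $L$. Call a map from $Q$ to an old set *finitary* if it is old (in the first case), or has the form $uq_D$ with $u$ old (in the second). Call $h:Q\to L$ *admissible* if every $q_Dh$ is finitary. A finitary map out of $L$ precomposed with an admissible map is again finitary, so admissible maps compose.

**Lemma 4.3.**

(a) *Each $q_D$ is surjective.*

(b) *Every finitary map $Q\to T$ has a finitary lift along every old cover $T'\to T$.*

(c) *Every finitary map $Q\to S_D$ equals $q_Dh$ for some admissible $h$.*

*Proof.* (a) Given a point of $S_D$, choose its missing components by induction on level, using the surjectivity of the $e_k$.

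(b) For old $Q$ this is projectivity. For a map $uq_D:L\to T$, the pullback of the cover along $u$ is $e_k$ for some coordinate $k$ with $D_k=D$. The composite $L\to T_k\to T'$ is the required lift.

(c) A finite tuple of finitary maps is finitary. A finitary map with values in an old subset is finitary as a map into that subset; for $Q=L$ this uses (a).

Keep the given components, and define $h_k:Q\to T_k$ for $k\notin D$ by induction on level. The $R$-component and the components indexed by $D_k$ form a finitary map $Q\to S_{D_k}$. Let $h_k$ be a finitary lift of it along $e_k$, given by (b). ∎

The maps $o_R$ and $o_{T_k}$ define, by (4.1), an admissible injection $o_L:O\to L$.

Let $H$ be the collection of admissible maps $L\to L$. Let $G$ be the collection of admissible maps $c:P_c\to L$ whose domain $P_c$ is an old projective. Composing with each $q_D$ and using (4.1) gives
$$h\,o_L=o_L\quad(h\in H),\qquad c\,o_{P_c}=o_L\quad(c\in G).\tag{4.2}$$
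In particular each $o_{P_c}$ is injective.

We cannot simply adjoin $L$ as a sort. An equation $c(x)=c'(x')$ in $L$ is an infinite conjunction of old conditions and need not be old. So we replace $L$ by a term algebra over it, in which equations can be solved.

### 4.3 The new sort

Let $H^*$ be the collection of finite words in $H$, with empty word $\langle\rangle$. Put
$$Z=O\ \sqcup\ H^*\times\Big(L\ \sqcup\bigsqcup_{c\in G}\big(P_c\setminus o_{P_c}(O)\big)\Big).$$
Define *constructors* $\hat h:Z\to Z$ for $h\in H$, and $\hat c:P_c\to Z$ for $c\in G$, by
$$\hat h(\omega)=\omega,\qquad \hat h(w,a)=(hw,a),$$
$$\hat c(o_{P_c}\omega)=\omega,\qquad \hat c(x)=(\langle\rangle,(c,x))\quad\text{for }x\notin o_{P_c}(O).$$
The inclusion $o_Z:O\to Z$ is the constructor $\widehat{o_L}$. The following properties are immediate.

- **(Z1)** Each constructor is injective, and takes the value $\omega\in O$ exactly at the point $o(\omega)$ of its domain.
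- **(Z2)** The images of distinct constructors meet only in $O$.
- **(Z3)** If $k\ge1$ and $z=\hat h_1\cdots\hat h_k(z)$, then $z\in O$.
- **(Z4)** No constructor is surjective: $L$ is nonempty, and the elements $(\langle\rangle,l)$ with $l\in L$ lie in no image.

Define $\varepsilon:Z\to L$ by
$$\varepsilon(\omega)=o_L(\omega),\qquad\varepsilon(h_1\dots h_k,\,l)=h_1\cdots h_k(l),\qquad\varepsilon(h_1\dots h_k,(c,x))=h_1\cdots h_kc(x).$$
It is surjective, and (4.2) gives
$$\varepsilon\hat h=h\varepsilon,\qquad\varepsilon\hat c=c.\tag{4.3}$$
Put $p_D=q_D\varepsilon:Z\to S_D$. These maps are surjective.

Let $\mathfrak M'$ be $\mathfrak M$ with the new sort $Z$ and, as new basic relations, the graphs of all the $p_D$ and of all constructors. The set $L$ is not a sort. Each of these maps commutes with the maps $o$, so $o_Z$ extends the base.

### 4.4 A normal form

Let $y$ range over an old set $Y$, and let $v_1,\dots,v_m$ range over $Z$. A *term* is an expression
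$$\hat h_1\cdots\hat h_k(v_j)\qquad\text{or}\qquad\hat h_1\cdots\hat h_k\hat c(g(y)),$$
where $k\ge0$ and $g:Y\to P_c$ is old. Its *argument* is $v_j$ or $g(y)$ respectively.

**Lemma 4.4.** *Let $X$ be old. Every $\mathfrak M'$-definable $\varphi\subseteq X\times Z^n$ has the form*
$$\varphi=\big\{(f(y),t_1,\dots,t_n)\;:\;y\in Y,\ v\in Z^m,\ (y,p_Dv_1,\dots,p_Dv_m)\in\theta\big\},\tag{$*$}$$
*where $Y$, $f:Y\to X$ and $\theta\subseteq Y\times S_D^m$ are old, and the $t_i$ are terms.*

*Proof.* Write $\varphi$ as an existentially quantified conjunction of atomic formulas. Let $v$ list all its variables of sort $Z$, and $y$ all the others. Let $Y$ be the old set of those $y$ for which the free old variables lie in $X$ and the input of each occurrence of a constructor $\hat c$ lies in $P_c$. The conjunction implies these conditions.

For $D$ large enough, the old atoms and the atoms involving some $p_{D'}$ combine into one old relation $\theta$. The remaining atoms are equations between terms. So $\varphi$ has the form $(*)$, subject to finitely many additional equations between terms. We remove these one at a time.

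First consider a condition $v_j=t$, where the term $t$ does not contain $v_j$. It can be eliminated by substituting $t$ for $v_j$ everywhere. Terms remain terms, and no equation is created. The entry $p_Dv_j$ of $\theta$ becomes $p_D(t)$. By (4.3) and admissibility, $p_D(t)$ is an old function either of $y$ or of some $p_{D'}v_i$. After enlarging $D$, the description has the same shape as before.

Now take any of the equations. By (Z1) we may cancel common leading constructors $\hat h$. Four cases remain.

1. The two sides are the same variable. Delete the equation.
2. The equation is $\hat c(g(y))=\hat c(g'(y))$. Replace it by the old condition $g(y)=g'(y)$, and absorb this into $\theta$.
3. One side is a variable that does not occur in the other side. Eliminate it by substitution.
4. The sides begin with distinct constructors, or the equation is $v_j=\hat h_1\cdots\hat h_k(v_j)$ with $k\geq1$. By (Z2) or (Z3), the common value must lie in $O$. By (Z1), the equation is then equivalent to the existence of $\omega\in O$ such that the argument of each side equals the corresponding point $o(\omega)$. Replace $Y$ by $Y\times O$ and impose these conditions. For an argument $g(y)$ the condition is old. For an argument $v_j$ it is $v_j=\widehat{o_L}(\omega)$, which we eliminate by substitution.

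In every case the number of equations decreases by one. ∎

### 4.5 Proof of Lemma 4.2

**No new relations appear on old sets.** Take $n=0$ in $(*)$. Since $p_D$ is surjective,
$$\varphi=\{f(y):\exists s_1\dots s_m\ (y,s_1,\dots,s_m)\in\theta\},$$
and this is old.

**Old projectives stay projective.** Let $P$ be one, and consider a cover of $P$ in $\mathrm{Def}(\mathfrak M')$. Replacing its domain by its graph, we may assume that it is the projection to $P$ of a definable $\varphi\subseteq(P\times X)\times Z^n$.

Write $\varphi$ in the form $(*)$. The old map $\theta\to Y\to P\times X\to P$ is surjective, so it has an old section $(a,b_1,\dots,b_m)$, with $a:P\to Y$ and $b_j:P\to S_D$. By Lemma 4.3(c), $b_j=q_Dc_j=p_D\hat c_j$ for some $c_j\in G$.

For $x\in P$, put $y=a(x)$ and $v_j=\hat c_j(x)$. These values satisfy the condition in $(*)$. The resulting map $P\to\varphi$ is a definable section.

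**$Z$ is projective.** In the same way, consider a definable $\varphi\subseteq X\times Z^n$ whose projection to the first copy of $Z$ is surjective, and write it in the form $(*)$. By (Z4), the term $t_1$ is a variable, say $v_1$.

Since $p_D$ is surjective, the projection of $\theta$ to its first copy of $S_D$ is then an old cover. By Lemma 4.3(b), $q_D$ lifts along it to a finitary map
$$(a,q_D,b_2,\dots,b_m):L\to\theta.$$
By Lemma 4.3(c), $b_j=q_Dh_j$ for some $h_j\in H$.

For $z\in Z$, put $y=a\varepsilon(z)$, $v_1=z$ and $v_j=\hat h_j(z)$ for $j\ge2$. By (4.3), $p_Dv_j=b_j\varepsilon(z)$, so the condition in $(*)$ holds. The map $a\varepsilon$ is definable, because it equals $up_{D'}$ for some old $u$. We obtain a definable section $Z\to\varphi$.

Thus $\mathfrak M'$ is tight, and $p_\emptyset:Z\to R$ covers $R$ by a projective. ∎

## 5. Proofs of Theorems A and B

Facts 1 and 2 give a faithful, hence order-reflecting, morphism $U:\mathcal B\to\mathsf{Rel}(\mathsf{Set}^\Lambda)$. We include among the $U_\lambda$ the constant functor with value a point. Then every $UX$ and every $UR$ is nonempty.

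Let $\mathfrak M_{\mathcal B}$ be the structure with one sort $UX$ for each object $X$. Its basic relations are the $U\varphi$, for all $\varphi:X_1\otimes\dots\otimes X_n\to I$. When we use (L2), we instead take only the sort $UV$ and the relations on its powers.

The predicates of $\mathcal B$ are closed under the operations of regular logic, and $U$ preserves these operations. So the definable sets are exactly the $U\varphi$, and $U:\mathcal B\to\mathsf{Rel}(\mathrm{Def}(\mathfrak M_{\mathcal B}))$ is full and faithful.

**Lemma 5.1.** *Under (L1) or (L2), $\mathfrak M_{\mathcal B}$ has a base. Every finitely generated prop satisfies (L2).*

*Proof.* Assume (L1), and put $O=U\bot_I$. The predicate $\bot_X\otimes\bot_X$ is least, so it lies below the diagonal. Thus $U\bot_X$ has at most one element at each index. From $\bot_X=\bot_X\otimes\bot_I$ and $\bot_I\le\exists x\,\bot_X(x)$, it has an element exactly where $O$ does. Let $o_X$ be the resulting definable injection $O\cong U\bot_X\subseteq UX$. Every predicate on $X_1\otimes\dots\otimes X_n$ lies above $\bot_I\otimes\bot_{X_1}\otimes\dots\otimes\bot_{X_n}$, so this is a base.

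Assume (L2). Let $O=U\bot_V$, where $\bot_V$ is the least predicate on $V$, and let $o_V$ be the inclusion. For every predicate $\varphi$ we have $\bot_V(x)\le\varphi(x,\dots,x)$, so this is a base.

Finally, let a prop be generated by finitely many morphisms, viewed as predicates $g_1,\dots,g_r$. Every predicate on $V$ is given by a regular formula in the $g_i$. Such a formula follows from $\bigwedge_i g_i(x,\dots,x)$, by giving every bound variable the value $x$. So this conjunction is the least predicate on $V$. ∎

**Proof of (1)⇒(4) and (1)⇒(5).** For (5), let $\mathfrak M=\mathfrak M_{\mathcal B}$, which has a base by Lemma 5.1. For (4), let $\mathfrak M$ be $\mathfrak M_{\mathcal B}$ with the empty nullary relation added. This has the base $O=\emptyset$, and its definable sets are the $U\varphi$ and the empty sets.

In both cases, every nonempty definable relation from $UX$ to $UY$ is $UR$ for a unique $R$. In particular a definable map $UX\to UY$ is some $UR$, and $R$ is a map because $U$ reflects the order.

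Each $UX$ is projective in $\mathrm{Def}(\mathfrak M)$. Indeed, let $e:T\to UX$ be a cover, with $T\subseteq UY$. The relation $\{(e(t),t):t\in T\}$ is nonempty, so it is $UR$ for some $R$, which is total. By choice $R$ contains a map $f$, and $Uf$ gives a section of $e$.

Take $\mathfrak M^*$ from Proposition 4.1, and let $\mathcal C$ consist of the projectives of $\mathrm{Def}(\mathfrak M^*)$. By tightness, the $UX$ lie in $\mathcal C$, and the relations and arrows between them are those of $\mathrm{Def}(\mathfrak M)$. Lemma 2.1 gives a span representation in $\mathcal C$.

In case (5) this representation is full. In case (4) the empty set is a strict initial object of $\mathcal C$, and a span has nonempty image exactly when its apex is not initial. The classes of these spans therefore correspond exactly to the $UR$. This completes the proof of Theorem A. ∎

**Proof of Theorem B.** Since $0$ is subterminal, $0\to X$ is the least subobject of $X$, and $0\times0\cong0$. So $\mathcal B=\mathsf{Rel}(\mathcal E)$ satisfies (L1).

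Construct $\mathfrak M_{\mathcal B}$ by applying Fact 2 to $\mathcal E$ itself. Then $\mathcal E\simeq\mathrm{Def}(\mathfrak M_{\mathcal B})$. Lemma 5.1 and Proposition 4.1, neither of which assumes that $\mathcal B$ has choice, give a tight extension $\mathfrak M^*$ with enough projectives. The inclusion $\mathrm{Def}(\mathfrak M_{\mathcal B})\to\mathrm{Def}(\mathfrak M^*)$ is regular and faithful. By tightness it is full, is bijective on subobjects, and preserves projectives. ∎

## 6. Proof of Theorem C

A regular theory presents a cartesian bicategory. Its objects are contexts, and its morphisms are regular formulas up to equivalence in all models. Empty sorts are allowed. We use two observations.

**Term models.** In each theory below, the terms in a context $\Gamma$ form a model $A_\Gamma$, whose relations consist only of the instances of the axioms without premises. Every assignment of $\Gamma$ in a model extends to a homomorphism from $A_\Gamma$. Hence a regular formula in context $\Gamma$ is valid exactly when it holds in $A_\Gamma$. Every total relation therefore contains the graph of a tuple of terms. So choice holds, and the maps are the tuples of terms.

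**Models from a representation.** Fix a span representation, and omit $J$ from the notation. For $T\in\mathcal C$, interpret each sort $V$ as $\mathcal C(T,V)$, and let $\varphi$ hold of the tuples that factor through the span $F\varphi$.

This gives a model $M_T$. Indeed, by the definition of weak limits, sending a span $X\leftarrow W\to Y$ to the image of $\mathcal C(T,W)$ in $\mathcal C(T,X)\times\mathcal C(T,Y)$ preserves composition and meets. It also preserves graphs and converses.

Arrows $T'\to T$ induce homomorphisms $M_T\to M_{T'}$. A sequent $\varphi\vdash\psi$ that holds in every $M_T$ is valid, as one sees by taking $T$ to be the apex of $F\varphi$. Finally, $M_\Gamma=A_\Gamma$ for each context $\Gamma$, because $J$ is full and faithful and $F$ reflects the order.

### Example 1

Take one sort $V$, a nullary relation $u$, a binary relation $S$, and the axiom
$$u\vdash_x\exists y\,S(x,y).$$
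Suppose there is a cartesian span representation that is full or satisfies (4). Let $Z$ be the apex of $Fu$. The axiom, applied in $M_{Z\times V}$, gives $g:Z\times V\to V$ with $S(\pi_2,g)$. Consider the arrow
$$Z\times V\times V\to V^4,\qquad(z,x,x')\mapsto(x,\,g(z,x),\,x',\,g(z,x')).$$

Its domain is not a strict initial object. Otherwise the invalid sequent $u\vdash x=x'$ would hold in every $M_T$. So the arrow represents $F\psi$ for some formula $\psi(x,y,x',y')$. The following sequents hold in every $M_T$, and hence are valid:
$$u\vdash_{x,x'}\exists y\,y'\,\psi,\qquad\psi\vdash S(x,y)\wedge S(x',y'),\qquad\psi(x,y,x,y')\vdash y=y'.$$

Take the model $\{a,a',b,b'\}$ with $u$ true and $S=\{(a,b),(a',b'),(b,b),(b',b')\}$. The first two sequents force $\psi(a,b,a',b')$. Identifying $a$ with $a'$ is a homomorphism onto another model. There $\psi(a,b,a,b')$ holds although $b\ne b'$, contradicting the third sequent.

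### Example 2

Take one sort $V$, a unary relation $R$, binary relations $S_n$, and constants $a,b,a_n,b_n$ for $n\in\mathbb N$. The axioms are
$$R(a),\quad R(b),\quad S_n(a,a_n),\quad S_n(b,b_n),\quad R(x)\vdash\exists y\,S_n(x,y).$$
Suppose there is a full span representation, and let $r:Z\to V$ represent $FR$. The axioms give arrows $g_n:Z\to V$ with $S_n(r,g_n)$, and arrows $\alpha,\beta:I\to Z$ with $r\alpha=a$ and $r\beta=b$. In the term model $M_I$ we have $S_n(a,g_n\alpha)$, so $g_n\alpha=a_n$. Likewise $g_n\beta=b_n$.

By fullness, a weak pullback of $\alpha$ and $\beta$ represents $F\sigma$ for some sentence $\sigma$. Then $\sigma\vdash a_n=b_n$ holds in every $M_T$, so it is valid for every $n$.

Choose $n$ such that $b_n$ does not occur in $\sigma$. Take the model $\{0,1\}$ with all relations full, $b_n=1$, and all other constants $0$. It satisfies $\sigma$, with every bound variable equal to $0$. But $a_n\ne b_n$, a contradiction.

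### Example 3

Take sorts $V,W$, function symbols $s:W\to W$ and $a:W\to V$, a constant $b$ of sort $V$, and a unary relation $R$ and a binary relation $S$ on $V$. The axioms are
$$R(b),\quad S(b,b),\quad R(aw),\quad S(aw,asw),\quad R(x)\vdash\exists y\,\big(S(x,y)\wedge R(y)\big).$$
Suppose there is a full span representation, and let $g_0:Z\to V$ represent $FR$. The axioms give arrows $g_n:Z\to V$ with $R(g_n)$ and $S(g_n,g_{n+1})$. They also give $\alpha:W\to Z$ with $g_0\alpha=a$, and an arrow $\beta:I\to Z$. In the term model $M_W$, $S$-successors are unique, so $g_n\alpha=as^n$.

By fullness, the weak pullbacks of $(\alpha,\alpha)$ and $(\alpha,\beta)$ come from formulas $\kappa(w,w')$ and $\eta(w)$. The following hold in every $M_T$, and hence are valid:
$$\vdash\kappa(w,w),\qquad\eta(w)\wedge\eta(w')\vdash\kappa(w,w'),\qquad\kappa(w,w')\vdash as^nw=as^nw'\quad(n\in\mathbb N).$$

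Let $M$ be the model in which $V$ is a point, $W=\{0,1\}$, $s=\mathrm{id}$, and all relations are full. Each element of $W$ lies in a homomorphic image of the terminal model, where every regular formula holds. So $\eta(0)$ and $\eta(1)$ hold in $M$, and hence so does $\kappa(0,1)$. Regular formulas are preserved by products, so $\kappa((w,0),(w,1))$ holds in $A_w\times M$.

This product is the quotient of $A_{w_0,w_1}$ that identifies $as^nw_0$ with $as^nw_1$ for all $n$. It is the directed colimit of the models $M^{(N)}$ in which these identifications are made only for $n<N$. A regular formula that holds in a directed colimit holds at some stage. So $\kappa(w_0,w_1)$ holds in some $M^{(N)}$. But there $as^Nw_0\ne as^Nw_1$, a contradiction. ∎
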